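# Transformed Fréchet Means of Markov Chains in Hadamard Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a universal factor, how many steps of a Markov chain the empirical Fréchet mean needs in a Hadamard space. For every stationary chain and every separable Hadamard space, the worst-case inflation of the mean squared error lies between $T/8$ and $8T$, where $T$ is a nonlinear relaxation time. No dimension, entropy, smoothness, or reversibility assumption is made. The same quantity controls transformed Fréchet means. For chains with an absolute spectral gap, we obtain parametric rates under fewer than two moments, and sub-Gaussian deviations for Huber means and the Fréchet median. In the space of phylogenetic trees, $T$ is at most twice the ordinary relaxation time, whatever the number of leaves. In general Hadamard spaces, however, an ordinary spectral gap implies no rate at all. We characterize the spaces in which it suffices.

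## 1 Introduction

### 1.1 Fréchet Means along a Markov Chain

Let $(\mathcal Q,d)$ be a Hadamard space, that is, a complete $\mathsf{CAT}(0)$ space. Let $(X_k)$ be a stationary Markov chain, and suppose that we observe $Y_k=f(X_k)\in\mathcal Q$. Write $Y=Y_0$. For a transformation $\tau$, the population and empirical *$\tau$-Fréchet means* are
$$
m\in\operatorname*{arg\,min}_{q\in\mathcal Q}\mathbf E[\tau(d(Y,q))],\qquad m_n\in\operatorname*{arg\,min}_{q\in\mathcal Q}\sum_{k=1}^n\tau(d(Y_k,q)).
$$
As in [Sch25a], $\tau$ is increasing and convex with a concave derivative. This covers the barycenter ($\tau(x)=x^2$), power means, Huber means, and the median.

For independent data, these estimators have dimension-free error bounds [LPRS23, BS25, Sch25a, BBS26]. Yet in one of their main applications the data are not independent: Fréchet means and medians of phylogenetic trees are computed from the output of Markov chain Monte Carlo [BBB14].

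In a Hilbert space, the cost of Markov dependence is well understood. A reversible chain with relaxation time $t_{\rm rel}$ has effective sample size of order $n/t_{\rm rel}$. The proof expands the squared error into covariances. A Hadamard space offers no such expansion. We identify the quantity that takes the place of $t_{\rm rel}$.

### 1.2 The Nonlinear Relaxation Time

For a square-integrable map $h$ from the state space to $\mathcal Q$, set
$$
\mathbf V(h):=\min_{q\in\mathcal Q}\mathbf E[d(h(X_0),q)^2],\qquad
\mathcal E_j(h):=\tfrac12\mathbf E[d(h(X_0),h(X_j))^2],\qquad
\mathcal D(h):=\sup_{j\ge1}\frac{\mathcal E_j(h)}{j}.
$$

**Definition 1.1.** The *nonlinear relaxation time* of the chain with respect to $\mathcal Q$ is the smallest $T$ such that
$$
\mathbf V(h)\le T\,\mathcal D(h)\qquad\text{for all such }h.\tag{1}
$$
If no finite constant works, we set $T=\infty$.

Thus, $T$ compares the total spread of an observable with the rate at which it diffuses. The *ordinary relaxation time* $t_{\rm rel}$ is the smallest constant with $\mathbf V(g)\le t_{\rm rel}\,\mathcal E_1(g)$ for all real $g$. For reversible chains, it is the inverse spectral gap, and it equals $T$ when $\mathcal Q=\mathbb R$.

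### 1.3 Results

#### 1.3.1 Quadratic Fréchet Means

Our main result (Theorem 3.2) states that, for $\tau(x)=x^2$,
$$
\frac T8\ \le\ \sup_{n,\,f}\ \frac{n\,\mathbf E[d(m,m_n)^2]}{\mathbf E[d(Y,m)^2]}\ \le\ 8T.\tag{2}
$$
Both inequalities hold for each individual chain and each individual space. Hence $T<\infty$ is necessary and sufficient for a parametric rate that is uniform over observables, and $n/T$ is the worst-case effective sample size.

#### 1.3.2 General Transformations

Behind (2) is a bound on the *score* $G_n$, the steepest rate of descent of the empirical objective at $m$. For every transformation, Theorem 3.1 gives
$$
\mathbf E[G_n^2]\le\frac{8T}{n}\,\mathbf E[\tau'(d(Y,m))^2].
$$
For lazy reversible chains, and more generally as described in Section 4, we deduce
$$
\mathbf E[d(m,m_n)^\alpha]^{1/\alpha}\le c_\alpha\,\mathbf E[d(Y,m)^\alpha]^{1/\alpha}\sqrt{T/n}
$$
for $\tau(x)=x^\alpha$ with $1<\alpha<2$. For nondegenerate Huber means and medians, we obtain $\mathbf P(d(m,m_n)\ge t)\le Ce^{-cnt^2/T}$ for $t\le1$, without any moment condition.

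#### 1.3.3 The Ordinary Spectral Gap

In the Billera–Holmes–Vogtmann (BHV) tree space with any number of leaves, (2) gives
$$
\mathbf E[d(m,m_n)^2]\le\frac{16\,t_{\rm rel}}{n}\,\mathbf E[d(Y,m)^2].\tag{3}
$$
Nonpositive curvature alone does not imply a bound of this kind. There are bounded observables of reversible chains with $t_{\rm rel}\le2$ whose Fréchet means converge arbitrarily slowly (Theorem 5.3). A bound like (3) holds in $\mathcal Q$ exactly when all ordinary expanders are also expanders with respect to $\mathcal Q$ (Theorem 5.2).

### 1.4 Proof Technique

Replace-one stability arguments compare the sample with a copy in which one observation is redrawn. For a Markov chain, this calls for a coupling that forgets the change quickly. A spectral gap does not provide one.

We instead run a stationary proximal iteration $(Z_k)$ along the chain. Its regret inequality bounds the score by the advantage that $Z_k$ gains from being correlated with $X_k$. By convexity, this advantage is controlled by the conditional barycenter $h(x)$ of $Z_0$ given $X_0=x$. We therefore never need $Z_0$ and $X_0$ to be nearly independent. The central step (Lemma S2.1) combines stationarity with the variance and quadruple inequalities to show that $h$ diffuses slowly. By (1), $h$ is then nearly constant. No logarithmic factor is lost.

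### 1.5 Related Literature

The closest work is that of Rico and Schötz [RS26]. They bound the risk of quadratic and power Fréchet means through couplings of the sample, and they obtain the parametric rate for reversible chains with Wasserstein-contractive kernels. Bulté and Sørensen [BuS24] use a contraction condition together with an entropy condition. These are sufficient conditions, whereas (2) is a characterization, and (3) requires neither contraction nor regularity of $f$. Ergodic theorems without rates appear in [Aus11, Nav13], and central limit theorems for manifold-valued chains in [Abu26].

For real observables, Chatterjee [Cha25] characterizes the convergence of empirical averages of nonreversible chains by a singular value gap. Our bound (2) is a nonlinear counterpart. Linear tail and moment bounds under a spectral gap are given in [Gil98, NRR20].

Nonlinear spectral gaps come from metric geometry [Gro03, IN05, MN15]. Lemma S2.1 is related to the way Mendel and Naor [MN15] derive metric Markov cotype from the variance inequality. The spaces in our counterexample are due to Gromov and Kondo [Kon12]. Deriving probabilistic bounds from regret inequalities is an idea from online learning [AD13, RaS17]. For independent data, [BBS26] also pass to a first-order problem at $m$, by means of the tangent cone.

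### 1.6 Outline

Section 2 fixes the setting, and Section 3 contains the main results. Section 4 treats robust means. Section 5 compares $T$ with classical quantities, and Section 6 gives a complement for general dependent sequences. All proofs are in the Supplement.

## 2 Preliminaries

### 2.1 Basic Setup

The Hadamard space $\mathcal Q$ is separable and has more than one point. The stationary chain $(X_k)_{k\in\mathbb Z}$ lives on a standard Borel space. It has kernel $P$ and marginal law $\pi$, which is not a point mass. The map $f$ is measurable. We write $\|\cdot\|_p$ for $L^p$-norms, and $\|P^j\|_0$ for the operator norm of $P^j$ on the mean-zero functions in $L^2(\pi)$. In upper bounds, $T$ is assumed finite.

The transformation $\tau\colon[0,\infty)\to[0,\infty)$ is strictly increasing, convex, and continuously differentiable, with $\tau(0)=0$ and $\tau'$ concave. Then $\tau'$ is subadditive. Its right derivative $\tau''$ is nonnegative and nonincreasing on $(0,\infty)$.

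We assume $\mathbf E[\tau'(d(Y,o))^2]<\infty$ for some $o\in\mathcal Q$. Let $m$ be any minimizer of $q\mapsto\mathbf E[\tau(d(Y,q))-\tau(d(Y,o))]$, and let $m_n$ be a measurable empirical minimizer. Minimizers exist and lie in every closed convex set that carries the respective distribution [Sch25b, Proposition 5.2]. Set
$$
\sigma_{(\tau')^2}:=\mathbf E[\tau'(d(Y,m))^2],\qquad\sigma_\alpha:=\mathbf E[d(Y,m)^\alpha].
$$

### 2.2 Quadruple and Variance Inequalities

We use the following standard facts [Stu03, Bač14]. The *quadruple inequality* states that
$$
d(y,q)^2-d(y,p)^2-d(z,q)^2+d(z,p)^2\le2\,d(y,z)\,d(q,p).\tag{QI}
$$
If $Z$ is square integrable with barycenter $c$, the *variance inequality* states that
$$
d(c,q)^2\le\mathbf E[d(Z,q)^2-d(Z,c)^2].\tag{VI}
$$
Taking for $q$ an independent copy $Z'$ of $Z$ gives
$$
\mathbf E[d(Z,c)^2]\le\tfrac12\mathbf E[d(Z,Z')^2].\tag{4}
$$
Barycenters satisfy Jensen's inequality for continuous convex functions. They are $1$-Lipschitz in the Wasserstein distance $W_1$.

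Call $\Phi$ *$a$-convex* if $t\mapsto\Phi(\gamma(t))-at^2/2$ is convex for every unit-speed geodesic $\gamma$. The function $d(y,\cdot)^2$ is $2$-convex, and $\tau(d(y,\cdot))$ is convex. For $a>0$, a continuous $a$-convex function on a closed ball has a unique minimizer $z$, and
$$
\Phi(q)\ge\Phi(z)+\tfrac a2d(q,z)^2\tag{5}
$$
for all $q$ in the ball.

Finally, let $\gamma$ be a unit-speed geodesic and $\varphi(t):=\tau(d(y,\gamma(t)))$. By [Sch25b, Theorem 4.17(ii)], for $t>0$,
$$
\varphi(t)\ge\varphi(0)+t\varphi'(0+)+\tfrac12t^2\,\tau''\big(d(y,\gamma(0))+t\big).\tag{6}
$$

### 2.3 The Score

Set $\ell_k(q):=\tau(d(Y_k,q))-\tau(d(Y_k,m))$ and
$$
G_n:=\sup_{q\ne m}\frac{\big(-\frac1n\sum_{k=1}^n\ell_k(q)\big)_+}{d(q,m)}.
$$
For a differentiable objective on a Hilbert space, $G_n$ is the norm of its gradient at $m$. Convexity of $\tau$ gives $G_1\le\tau'(d(Y_1,m))$.

Let $\angle_m$ denote the Alexandrov angle at $m$. For $t>0$ and $q,y\neq m$, define
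$$
\hat\kappa_n(t):=\frac1n\sum_{k=1}^n\tau''(d(Y_k,m)+t),\qquad\kappa(t):=\mathbf E[\hat\kappa_n(t)],\qquad\psi_q(y):=\frac{\sin^2\angle_m(y,q)}{d(y,m)+1},
$$
and set $\psi_q(m):=0$.

**Lemma 2.1.**

1. If $d(m,m_n)\ge t>0$, then $G_n\ge\frac t2\hat\kappa_n(t)$.
2. If $\tau(x)=x^2$, then $d(m,m_n)\le G_n/2$.
3. If $\tau(x)=x$ and $d(m,m_n)\ge t$ with $t\in(0,1]$, then $G_n\ge\frac t2\inf_{q\ne m}\frac1n\sum_{k=1}^n\psi_q(Y_k)$.

## 3 The Effective Sample Size

**Theorem 3.1.** For every transformation $\tau$ and all $n\in\mathbb N$,
$$
\mathbf E[G_n^2]\le\frac{8T\,\sigma_{(\tau')^2}}{n}.
$$

For the quadratic transformation, the resulting error bound has a converse.

**Theorem 3.2.** Let $\tau(x)=x^2$.

1. For all square-integrable $f$ and all $n\in\mathbb N$,
$$
\mathbf E[d(m,m_n)^2]\le\frac{8T}{n}\mathbf V(f).
$$
2. For every $t\in(0,T)$, there is an $f$ with $0<\mathbf V(f)<\infty$ such that
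$$
\mathbf E[d(m,m_n)^2]\ge\tfrac14\mathbf V(f)\qquad\text{for all }n\le\lceil t/2\rceil.
$$

In particular, (2) holds, with the supremum taken over all $f$ with $0<\mathbf V(f)<\infty$.

It follows that any uniform gain from averaging, at a single sample size, improves itself to the parametric rate.

**Corollary 3.3.** Let $\tau(x)=x^2$. Assume there are $k\in\mathbb N$ and $\theta\in[0,1)$ with $\mathbf E[d(m,m_k)^2]\le\theta^2\mathbf V(f)$ for all $f$. Then, for all $f$ and $n$,
$$
\mathbf E[d(m,m_n)^2]\le\frac{8k}{3(1-\theta)^2\,n}\mathbf V(f).
$$

**Remark 3.4.** The lower bound concerns the empirical Fréchet mean and the worst observable. It is not a minimax bound over all estimators, and a particular $f$ may be easier. We do not claim that the constant $8$ is optimal.

## 4 Robust Means

### 4.1 General Transformations

**Theorem 4.1.** For all $n\in\mathbb N$ and all $t>0$ with $\kappa(t)>0$,
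$$
\mathbf P(d(m,m_n)\ge t)\le\frac{32\,T}{n}\left(\frac{4\sigma_{(\tau')^2}}{t^2\kappa(t)^2}+\frac{\tau''(t)}{\kappa(t)}\right).
$$

**Remark 4.2.** As $\kappa$ is nonincreasing and $t\tau''(t)\le\tau'(t)$, the theorem yields $d(m,m_n)=\mathbf O_{\mathbf P}(n^{-1/2})$ whenever $\kappa\not\equiv0$.

Now let $\tau(x)=x^\alpha$ and $1<\alpha\le\beta<2$. Assume $\mathbf P(d(Y,m)\le t)\ge bt^{\beta-\alpha}$ for some $b>0$ and all small $t$. Then $\kappa(t)\ge ct^{\beta-2}$ for small $t$, and the rate improves to $n^{-1/(2\beta-2)}$. In [Sch25a], this rate is obtained for independent data under an entropy condition.

For higher moments and exponential tails, we also use decay of ordinary correlations.

**Notation 4.3.** In the rest of this section, $t_*$ is an integer with $t_*\ge T$ and $\|P^{t_*}\|_0\le\frac12$.

If the chain is reversible with nonnegative spectrum, for example lazy, then $t_*=\lceil T\rceil$ is admissible by Proposition 5.1(1).

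### 4.2 Unbounded Influence

**Theorem 4.4.** Let $\tau(x)=x^\alpha$ with $\alpha\in(1,2)$, and assume $\sigma_\alpha<\infty$. There is a constant $c_\alpha$, depending only on $\alpha$, such that for all $n\in\mathbb N$,
$$
\mathbf E[d(m,m_n)^\alpha]^{1/\alpha}\le c_\alpha\,\sigma_\alpha^{1/\alpha}\sqrt{t_*/n}.
$$

### 4.3 Bounded Influence

**Theorem 4.5.** Assume $\tau'\le D<\infty$. For all $n\in\mathbb N$ and $t>0$,
$$
\mathbf P(G_n\ge Dt)\le\exp\Big(4-\frac{nt^2}{10^5\,t_*}\Big).
$$
Assume in addition one of the following:

1. $\kappa(t_0)>0$ for some $t_0>0$.
2. $\tau(x)=x$ and $\inf_{q\ne m}\mathbf E[\psi_q(Y)]>0$.

Then there are $C,c>0$, depending only on $\tau$ and the distribution of $Y$ on $\mathcal Q$, such that
$$
\mathbf P(d(m,m_n)\ge t)\le C\exp(-c\,nt^2/t_*)\qquad\text{for all }n\in\mathbb N,\ t\in(0,1].
$$

The first condition always holds for the pseudo-Huber loss. For the Huber loss, it holds if $d(Y,m)$ is below the threshold with positive probability. The second condition says that, seen from $m$, the distribution is not concentrated along a single axis.

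## 5 The Ordinary Spectral Gap

Let $t_{\rm mix}$ be the smallest $t$ with $\sup_x\|P^t(x,\cdot)-\pi\|_{\rm TV}\le\frac14$. The *Izeki–Nayatani invariant* [IN05] is
$$
\delta(\mathcal Q):=\sup_\mu\inf_\phi\frac{|\int\phi\,\mathrm d\mu|^2}{\int|\phi|^2\,\mathrm d\mu}.
$$
Here $\mu$ ranges over the nondegenerate, finitely supported probability measures on $\mathcal Q$. The map $\phi$ ranges over the $1$-Lipschitz maps from the support of $\mu$ to a Hilbert space for which $|\phi(y)|$ is the distance from $y$ to the barycenter of $\mu$.

**Proposition 5.1.**

1. If the chain is reversible, then $T\ge t_{\rm rel}$.
2. If $\mathcal Q$ is a BHV tree space, then $T\le2t_{\rm rel}$.
3. If $\delta(\mathcal Q)<1$, then $T\le t_{\rm rel}/(1-\delta(\mathcal Q))$.
4. In every Hadamard space, $T\le8t_{\rm mix}$.

Parts 2 and 3 rest on known comparisons [AGPS07, IN05]. One has $\delta=0$ for Hilbert spaces, Hadamard manifolds, and trees [IN05], and $\delta\le\frac12$ for complete $\mathsf{CAT}(0)$ cube complexes [FT12]. In all these spaces, Sections 3 and 4 apply with $T\le2t_{\rm rel}$.

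On a manifold, the score is the norm of a linear average in the tangent space, so the classical theory already applies. In tree space this reduction is not available. Its bi-Lipschitz embedding into Euclidean space controls $T$, but preserves neither geodesics nor means. Theorem 3.1 is what turns the embedding into an error bound.

**Theorem 5.2.** Let $\tau(x)=x^2$. The following properties of $\mathcal Q$ are equivalent.

1. There is a $C$ such that $\mathbf E[d(m,m_n)^2]\le C\,t_{\rm rel}\mathbf V(f)/n$ for all reversible chains, all $f$, and all $n$.
2. There is a $k$ such that $\mathbf E[d(m,m_k)^2]\le\frac14\mathbf V(f)$ for all reversible chains with $t_{\rm rel}\le2$ and all $f$.
3. There is a $\Gamma$ such that $\mathbf V(f)\le\Gamma\,\mathcal E_1(f)$ for all reversible chains with $t_{\rm rel}\le2$ and all $f$.

These properties can fail.

**Theorem 5.3.**

1. Let $n_0\in\mathbb N$. There are a two-dimensional Hadamard space, a finite reversible chain with $\|P\|_0\le\frac12$, and an $f$ with values in a unit ball, such that $\mathbf E[d(m,m_n)^2]\ge\frac14$ for all $n\le n_0$ and every $\tau$.
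2. Let $\varepsilon_n\searrow0$ and $\tau(x)=x^2$. There are a Hadamard space, a reversible chain with $\|P\|_0\le\frac12$, and a bounded $f$, such that $\mathbf E[d(m,m_n)^2]\ge\varepsilon_n$ for all $n$.

## 6 Beyond Markov Chains

When conditional laws can be controlled in Wasserstein distance, a simpler form of the argument applies to arbitrary dependence.

**Proposition 6.1.** Let $\tau(x)=x^2$. Let $Y_1,\dots,Y_n$ have an arbitrary joint law and a common marginal $\mu$ with finite second moment. Set $W_{jk}:=W_1(\mathcal L(Y_k\mid Y_1,\dots,Y_j),\mu)$. Then
$$
\mathbf E[d(m,m_n)^2]\le\frac{\sigma_2}{n}+\frac2{n^2}\sum_{1\le j<k\le n}\mathbf E[d(Y_j,m)\,W_{jk}].
$$

For independent data, this is the bound of [BBS26]. For a stationary chain on $\mathcal Q$ whose kernel contracts $W_1$ by a factor $\rho<1$, we have $W_{jk}\le\rho^{k-j}(d(Y_j,m)+\sigma_1)$. The risk is then at most $\frac{1+3\rho}{1-\rho}\frac{\sigma_2}{n}$. Thus, the reversibility assumed for such chains in [RS26] is not needed for the parametric rate.

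# Supplement

## S1 Proofs of Section: Preliminaries

*Proof of Lemma 2.1.* Set $F_n:=\frac1n\sum_{k=1}^n\ell_k$ and $r:=d(m,m_n)$. We may assume $r>0$. Let $\gamma$ be the unit-speed geodesic from $m$ to $m_n$. By convexity, $F_n(\gamma(t))\le0$ for $t\in[0,r]$. By the definition of $G_n$, the right derivative of $F_n\circ\gamma$ at $0$ is at least $-G_n$.

(1) Averaging (6) over the sample gives $0\ge F_n(\gamma(t))\ge-tG_n+\frac12t^2\hat\kappa_n(t)$.

(2) As $F_n$ is $2$-convex, $F_n(m_n)\ge-rG_n+r^2$. By (VI) for the empirical distribution, $F_n(m_n)\le-r^2$. Hence $2r\le G_n$.

(3) Let $y\ne m$, $s:=d(y,m)$, and $\theta:=\angle_m(y,m_n)$. The right derivative of $d(y,\gamma(\cdot))$ at $0$ is $-\cos\theta$ [BH99, II.3.6]. The $\mathsf{CAT}(0)$ law of cosines gives
$$
d(y,\gamma(t))\ge\sqrt{(s-t\cos\theta)^2+t^2\sin^2\theta}\ge s-t\cos\theta+\frac{t^2\sin^2\theta}{2(s+t)}.
$$
The second inequality uses that the square root and $s-t\cos\theta$ are both at most $s+t$. For $t\le1$, (6) therefore holds with $\psi_{m_n}(y)$ in place of the $\tau''$-term. This is also true for $y=m$. We conclude as in (1). ∎

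The next lemma recovers the score from a strongly penalized objective.

**Lemma S1.1.** Let $B$ be a closed ball of positive radius around $m$, and let $a>0$. Then
$$
\liminf_{\eta\searrow0}\frac1\eta\sup_{q\in B}\Big(-\sum_{k=1}^n\ell_k(q)-\frac a\eta d(q,m)^2\Big)\ge\frac{n^2G_n^2}{4a},
$$
and each supremum is nonnegative.

*Proof.* Taking $q=m$ shows nonnegativity. Let $p\ne m$ with $s:=-\sum_k\ell_k(p)/d(p,m)>0$. For small $\eta$, let $q\in B$ be the point at distance $\eta s/(2a)$ from $m$ on the geodesic to $p$. By convexity, $-\sum_k\ell_k(q)\ge s\,d(q,m)$. The penalized objective at $q$ is thus at least $\eta s^2/(4a)$. Take the supremum over $p$. ∎

## S2 Proofs of Section: The Effective Sample Size

### S2.1 Slowly Moving Adapted Sequences

**Lemma S2.1.** Let $Z_k=\zeta(X_k,X_{k-1},\dots)$ for a measurable map $\zeta$ with values in a closed ball of $\mathcal Q$. Set $\epsilon:=\|d(Z_0,Z_1)\|_2$. Let $h(x)$ be the barycenter of the conditional law of $Z_0$ given $X_0=x$. Then
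$$
\mathbf V(h)^{1/2}\le T\epsilon.
$$

*Proof.* The map $h$ is bounded. It is measurable because barycenters are $W_1$-continuous. Write $h_j:=h(X_j)$, and let $c$ be the barycenter of $h_0$. Fix $j\ge1$.

By the Markov property, the conditional law of $Z_0$ given $(X_0,X_j)$ equals its conditional law given $X_0$. Applying (VI) to this law with $q=h_j$ yields
$$
2\mathcal E_j(h)=\mathbf E[d(h_0,h_j)^2]\le\mathbf E[d(Z_0,h_j)^2]-\mathbf E[d(Z_0,h_0)^2].
$$
By stationarity,
$$
\mathbf E[d(Z_0,h_0)^2]=\mathbf E[d(Z_j,h_j)^2]\qquad\text{and}\qquad\mathbf E[d(Z_0,c)^2]=\mathbf E[d(Z_j,c)^2].
$$
Hence (QI) and the Cauchy–Schwarz inequality give
$$
\begin{aligned}
2\mathcal E_j(h)&\le\mathbf E\big[d(Z_0,h_j)^2-d(Z_0,c)^2-d(Z_j,h_j)^2+d(Z_j,c)^2\big]\\
&\le2\,\|d(Z_0,Z_j)\|_2\,\|d(h_j,c)\|_2\ \le\ 2j\epsilon\,\mathbf V(h)^{1/2}.
\end{aligned}
$$
Thus $\mathcal D(h)\le\epsilon\mathbf V(h)^{1/2}$, and (1) gives $\mathbf V(h)\le T\epsilon\mathbf V(h)^{1/2}$. ∎

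### S2.2 The Score Inequality

*Proof of Theorem 3.1.* Fix $n$ and $r,\eta>0$. Let $B$ be the closed ball of radius $r$ around $m$. On $B$, the function $\ell_k$ is convex and Lipschitz with constant $L_k:=\tau'(d(Y_k,m)+r)$. Set $s_r:=\|L_0\|_2$. Since $\tau'$ is subadditive and continuous, $s_r$ is finite and $s_r^2\to\sigma_{(\tau')^2}$ as $r\searrow0$. Define
$$
\tilde\ell_k(q):=\ell_k(q)+\frac1{n\eta}d(q,m)^2.
$$

*Step 1: A stationary proximal sequence.* For $z\in B$, let $J_kz$ minimize $\tilde\ell_k+\frac1{2\eta}d(\cdot,z)^2$ over $B$. This objective is $\frac{1+2/n}{\eta}$-convex. By (5), $J_kz$ depends continuously on $(Y_k,z)$.

Apply (5) for $z$ at the point $J_kz'$ and for $z'$ at the point $J_kz$, and add the two inequalities. The terms $\tilde\ell_k$ cancel, and (QI) gives
$$
\big(1+\tfrac2n\big)\,d(J_kz,J_kz')^2\le d(z,z')\,d(J_kz,J_kz').
$$
So every $J_k$ contracts $B$ by the factor $(1+2/n)^{-1}$. As $B$ is bounded and complete, the limit
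$$
Z_k:=\lim_{l\to\infty}J_kJ_{k-1}\cdots J_{k-l}\,m
$$
exists. It has the form required in Lemma S2.1, and $Z_k=J_kZ_{k-1}$. By (5), for all $q\in B$,
$$
\tilde\ell_k(Z_k)+\frac{d(Z_{k-1},Z_k)^2}{2\eta}+\frac{d(Z_k,q)^2}{2\eta}\le\tilde\ell_k(q)+\frac{d(Z_{k-1},q)^2}{2\eta}.\tag{S1}
$$

*Step 2: The step length.* Taking $q=Z_{k-1}$ in (S1) gives
$$
\frac{d(Z_{k-1},Z_k)^2}{\eta}\le L_k\,d(Z_{k-1},Z_k)+\frac{d(Z_{k-1},m)^2-d(Z_k,m)^2}{n\eta}.
$$
The last term has mean zero by stationarity. Therefore $\epsilon:=\|d(Z_0,Z_1)\|_2\le\eta s_r$.

*Step 3: The expected loss.* Let $h$ and $c$ be as in Lemma S2.1 and its proof. Both take values in $B$. The function $\ell_0$ is determined by $X_0$. Conditional Jensen's inequality and the Lipschitz bound yield
$$
\mathbf E[\ell_0(Z_0)]\ge\mathbf E[\ell_0(h(X_0))]\ge\mathbf E[\ell_0(c)]-s_r\mathbf V(h)^{1/2}.
$$
The point $c$ is deterministic, so $\mathbf E[\ell_0(c)]\ge0$ by the minimality of $m$. With Lemma S2.1 and Step 2, we obtain
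$$
-\mathbf E[\ell_k(Z_k)]\le T\eta s_r^2\qquad\text{for all }k.\tag{S2}
$$

*Step 4: The regret inequality.* Sum (S1) over $k=1,\dots,n$. Telescoping and dropping nonnegative terms gives, for all $q\in B$,
$$
\sum_{k=1}^n\tilde\ell_k(Z_k)\le\sum_{k=1}^n\tilde\ell_k(q)+\frac{d(Z_0,q)^2}{2\eta}\le\sum_{k=1}^n\ell_k(q)+\frac2\eta d(q,m)^2+\frac1\eta d(Z_0,m)^2.
$$
Thus,
$$
\sup_{q\in B}\Big(-\sum_{k=1}^n\ell_k(q)-\frac2\eta d(q,m)^2\Big)\le-\sum_{k=1}^n\ell_k(Z_k)+\frac1\eta\Big(d(Z_0,m)^2-\frac1n\sum_{k=1}^nd(Z_k,m)^2\Big).
$$
The last bracket has mean zero. By (S2), the expectation of the left-hand side is at most $nT\eta s_r^2$.

Divide by $\eta$ and let $\eta\searrow0$. Lemma S1.1 with $a=2$ and Fatou's lemma give $n^2\mathbf E[G_n^2]/8\le nTs_r^2$. Finally, let $r\searrow0$. ∎

### S2.3 The Two-Sided Bound

*Proof of Theorem 3.2 and Corollary 3.3.* Part 1 follows from Theorem 3.1 and Lemma 2.1(2), as $\sigma_{(\tau')^2}=4\mathbf V(f)$.

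For the converse, start from $d(Y_k,m)\le d(Y_k,m_n)+d(m,m_n)$. Apply Minkowski's inequality, and then (4) to the empirical distribution. With $\mathcal E_0:=0$, this gives
$$
\mathbf V(f)^{1/2}\le\|d(m,m_n)\|_2+\Big(\frac1{n^2}\sum_{j,k=1}^n\mathcal E_{|j-k|}(f)\Big)^{1/2}.\tag{S3}
$$
Since $\sum_{j,k}|j-k|=(n^3-n)/3$, the term in brackets is at most $\frac{n^2-1}{3n}\mathcal D(f)$.

Let $0<t<T$, and choose $f$ with $\mathbf V(f)>t\mathcal D(f)$. For $n\le\lceil t/2\rceil$, we have $\frac{n^2-1}{3n}\le\frac{n-1}2\le\frac t4$. Hence $\|d(m,m_n)\|_2\ge\frac12\mathbf V(f)^{1/2}$, which is part 2. Taking $n=\lceil t/2\rceil$ and letting $t\nearrow T$ proves the lower bound in (2).

Under the assumption of the corollary, (S3) gives $(1-\theta)^2\mathbf V(f)\le\frac k3\mathcal D(f)$ for all $f$. So $T\le k/(3(1-\theta)^2)$, and part 1 applies. ∎

A bounded real function $g$ can be rescaled to take values in a geodesic segment of $\mathcal Q$, where barycenters are arithmetic means. Theorem 3.2 therefore implies
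$$
\operatorname{Var}\Big(\frac1n\sum_{k=1}^ng(X_k)\Big)\le\frac{8T}{n}\operatorname{Var}(g(X_0)).\tag{S4}
$$

## S3 Proofs of Section: Robust Means

*Proof of Theorem 4.1.* By Lemma 2.1(1), the event $d(m,m_n)\ge t$ implies $G_n\ge t\kappa(t)/4$ or $\hat\kappa_n(t)<\kappa(t)/2$. Bound the first probability by Markov's inequality and Theorem 3.1. For the second, use Chebyshev's inequality, (S4), and $\mathbf E[\tau''(d(Y,m)+t)^2]\le\tau''(t)\kappa(t)$. ∎

### S3.1 Subadditive Statistics

Call a sequence $N_b=\nu_b(X_1,\dots,X_b)\ge0$ *admissible* if, for all $a,b\in\mathbb N$,
$$
\nu_{a+b}(x_1,\dots,x_{a+b})\le\nu_a(x_1,\dots,x_a)+\nu_b(x_{a+1},\dots,x_{a+b})\qquad\text{and}\qquad\mathbf E[N_b^2]\le8t_*b.
$$
There are two examples.

- The sequence $N_b=bG_b/s$ is admissible whenever $s>0$ and $s^2\ge\sigma_{(\tau')^2}$. Subadditivity follows from the definition of the score, and the moment bound is Theorem 3.1.
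- The sequence $N_b=|\sum_{k\le b}(g(X_k)-\mathbf E[g(X_0)])|$ is admissible for $g$ with values in $[0,1]$, by (S4).

The first lemma below adapts Ibragimov's blocking recursion for moments. The second uses tilted transition operators, as in [Gil98].

**Lemma S3.1.** Let $(N_b)$ be admissible with $\|N_1\|_p\le1$ for some $p>2$. Then $\|N_n\|_p\le c_p\sqrt{t_*n}$ for all $n$.

*Proof.* Constants $c_p$ depend only on $p$ and may change from line to line. Set $w(b):=\|N_b\|_p$, so that $w(b)\le b$. Choose $K=K(p)\in\mathbb N$ with $2(K+2)^{1/p}\le\frac12\sqrt{2K}$.

Split $\{1,\dots,2Kb\}$ into $2K$ blocks of length $b$. Let $U_1,\dots,U_K$ be the values of $\nu_b$ on the blocks of one parity. The mean value theorem, applied at the largest $U_i$, gives
$$
\Big(\sum_iU_i\Big)^p\le\sum_iU_i^p+pK^{p-1}\sum_{i\ne j}U_i^{p-1}U_j.
$$
Let $\Pi$ denote integration against $\pi$. For $l\ge b$, the operator $P^l-\Pi$ has norm at most $2$ on $L^1$ and $L^\infty$, and at most $2^{-\lfloor b/t_*\rfloor}$ on $L^2$. By the Riesz–Thorin theorem, its norms on $L^p$ and $L^{p/(p-1)}$ are at most $\varrho_b:=2\cdot2^{-(2/p)\lfloor b/t_*\rfloor}$. Blocks of equal parity are at least $b$ steps apart, so the Markov property gives
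$$
\mathbf E[U_i^{p-1}U_j]\le w(b)^{p-1}\sqrt{8t_*b}+\varrho_b\,w(b)^p\qquad(i\neq j).
$$

Choose an integer $b_0\le c_pt_*$ such that $pK^{p+1}\varrho_b\le1$ for all $b\ge b_0$. For these $b$, Young's inequality yields
$$
\mathbf E\Big[\Big(\sum_iU_i\Big)^p\Big]\le(K+2)\,w(b)^p+c_p(t_*b)^{p/2}.
$$
Adding the two parities, we obtain $w(2Kb)\le\frac12\sqrt{2K}\,w(b)+c_p\sqrt{t_*b}$. By induction, $w(b_l)\le c_p\sqrt{t_*b_l}$ for $b_l:=(2K)^lb_0$.

Finally, write $n=r+\sum_la_lb_l$ with $0\le r<b_0$ and digits $0\le a_l<2K$. Subadditivity gives
$$
w(n)\le r+2K\sum_{l:\,b_l\le n}w(b_l)\le c_p\sqrt{t_*n}.\qquad∎
$$

**Lemma S3.2.** Let $(N_b)$ be admissible with $N_1\le1$. For all $n$ and all $t>0$,
$$
\mathbf P(N_n\ge nt)\le\exp\big(4-nt^2/(10^5t_*)\big).
$$

*Proof.* As $N_n\le n$, we may assume $t\le1$. For $\lambda\ge0$, define
$$
\Lambda(b,\lambda):=\sup_{u,v}\mathbf E\big[u(X_0)e^{\lambda N_b}v(X_b)\big],
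$$
where $u,v\ge0$ have unit norm in $L^2(\pi)$. This is the norm of the positive operator $v\mapsto\mathbf E[e^{\lambda N_b}v(X_b)\mid X_0=\cdot\,]$, and it is at most $e^{\lambda b}$. The Markov property, subadditivity, and Hölder's inequality give, for $\theta\in[0,1]$,
$$
\Lambda(a+b,\lambda)\le\Lambda(a,\lambda)\Lambda(b,\lambda),\qquad\Lambda(b,\theta\lambda)\le\Lambda(b,\lambda)^\theta.\tag{S5}
$$

*Step 1: A first moment bound.* Let $b=b_l:=4^lt_*$ with $l\ge0$. We claim that
$$
\mathbf E[u(X_0)N_bv(X_b)]\le5\sqrt{t_*b}.\tag{S6}
$$
For $l=0$, this follows from $N_b\le b$. Otherwise, set $a:=b/2$ and bound $N_b\le N'+N''$ by the values of $\nu_a$ on the two halves. Conditioning on $X_0,\dots,X_a$ and writing $P^av=\Pi v+(P^a-\Pi)v$ gives
$$
\mathbf E[u(X_0)N'v(X_b)]\le\|N'\|_2+a\,2^{-a/t_*}\le2\sqrt{t_*b}+\tfrac12t_*.
$$
The same bound holds for $N''$, by conditioning on $X_a,\dots,X_b$ and using the adjoint of $P$. This proves (S6).

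*Step 2: Induction over scales.* For $x\ge0$, we have $e^x\le1+\sqrt x\,e^x$. With (S6) and the Cauchy–Schwarz inequality, this gives
$$
\Lambda(b_l,\lambda)\le1+\big(5\lambda\sqrt{t_*b_l}\;\Lambda(b_l,2\lambda)\big)^{1/2}.
$$
Set $c:=1/110$, $\lambda_l:=c/\sqrt{t_*b_l}$, and $A_l:=\Lambda(b_l,\lambda_l)$. Then $A_0\le e^c\le e$. If $A_l\le e$, then
$$
A_{l+1}\le\Lambda(b_l,\lambda_l/2)^4\le\big(1+\sqrt{5ce/2}\big)^4\le(5/4)^4\le e.
$$
Hence $A_l\le e$ for all $l$.

*Step 3: Conclusion.* Fix $l$. Write $n=\lfloor n/b_l\rfloor b_l+\sum_{i<l}a_ib_i+r$ with $0\le a_i\le3$ and $0\le r<t_*$. As $\lambda_l=2^{i-l}\lambda_i$, (S5) yields
$$
\log\mathbf E[e^{\lambda_lN_n}]\le\frac n{b_l}+3\sum_{i<l}2^{i-l}+c\le\frac{nt_*\lambda_l^2}{c^2}+4.
$$
Choose $l$ with $\frac{c^2t}{4t_*}<\lambda_l\le\frac{c^2t}{2t_*}$. Markov's inequality gives $\mathbf P(N_n\ge nt)\le\exp(4-nc^2t^2/(8t_*))$, and $8/c^2\le10^5$. ∎

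### S3.2 Unbounded and Bounded Influence

*Proof of Theorem 4.4.* We may assume $\sigma_\alpha>0$. Set $r:=d(m,m_n)$ and $S:=(\frac1n\sum_kd(Y_k,m)^\alpha)^{1/\alpha}$. Minkowski's inequality and the minimality of $m_n$ give $r\le2S$. If $r>0$, then Lemma 2.1(1) and Jensen's inequality for $x\mapsto x^{\alpha-2}$ yield
$$
G_n\ge\frac{\alpha(\alpha-1)}2\,r\,(S+r)^{\alpha-2}\ge\frac{\alpha(\alpha-1)}2\,r\,(3S)^{\alpha-2}.
$$
Let $p:=\alpha/(\alpha-1)>2$. As $\frac1\alpha=\frac1p+\frac{2-\alpha}\alpha$, Hölder's inequality gives
$$
\|r\|_\alpha\le c_\alpha\|G_n\|_p\,\sigma_\alpha^{(2-\alpha)/\alpha}.
$$
Apply Lemma S3.1 to $N_b=bG_b/s$ with $s:=\|\tau'(d(Y,m))\|_p=\alpha\sigma_\alpha^{1/p}$. This gives $\|G_n\|_p\le c_\alpha\sigma_\alpha^{1/p}\sqrt{t_*/n}$, and the claim follows. ∎

*Proof of Theorem 4.5.* The first claim is Lemma S3.2 for $N_b=bG_b/D$.

Under condition 1, let $t\le t_0$. As $\hat\kappa_n$ is nonincreasing, the event $d(m,m_n)\ge t$ implies $G_n\ge t\kappa(t_0)/4$ or $\hat\kappa_n(t_0)<\kappa(t_0)/2$. The summands of $\hat\kappa_n(t_0)$ lie in $[0,\tau''(t_0)]$, so Lemma S3.2 bounds both probabilities. The range $t_0<t\le1$ follows by monotonicity, after decreasing $c$.

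Under condition 2, set $a:=\inf_q\mathbf E[\psi_q(Y)]\in(0,1]$. For $y,z\ne m$,
$$
|\psi_q(y)-\psi_q(z)|\le\angle_m(y,z)+d(y,z),
$$
and the right-hand side tends to $0$ as $z\to y$. By separability, $\mathcal Q\setminus\{m\}$ has a countable Borel partition on whose cells every $\psi_q$ oscillates by at most $a/6$.

Keep finitely many cells, such that the others have total probability at most $a/6$. On each kept cell, round the infimum of $\psi_q$ down to a multiple of $a/6$, and use the value $0$ elsewhere. As $q$ varies, this produces finitely many functions $g_1,\dots,g_M$ with values in $[0,1]$ and $\mathbf E[g_i(Y)]\ge a/2$. Each $\psi_q$ dominates one of them.

By Lemma 2.1(3), the event $d(m,m_n)\ge t$ implies that $G_n\ge at/8$, or that $\frac1n\sum_kg_i(Y_k)<a/4$ for some $i$. Lemma S3.2 and a union bound complete the proof. ∎

## S4 Proofs of Section: The Ordinary Spectral Gap

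*Proof of Proposition 5.1.* (1) For real $g$, the spectral theorem and the bound $1-\lambda^j\le j(1-\lambda)$ give $\mathcal D(g)=\mathcal E_1(g)$. Bounded functions can be rescaled into a geodesic segment of $\mathcal Q$, and they are dense in $L^2(\pi)$. Hence $t_{\rm rel}\le T$.

(2) Let $\phi$ send a tree to its vector of edge lengths, indexed by all splits. This map is isometric on each orthant and hence $1$-Lipschitz. Let $y,z$ be trees with vectors $u,v$. The coordinatewise minimum of $u$ and $v$ is a tree that shares an orthant with each of them. Thus
$$
d(y,z)\le|(u-v)_+|+|(v-u)_+|\le\sqrt2\,|u-v|.
$$
By (4) and the real Poincaré inequality in each coordinate,
$$
\mathbf V(h)\le2\mathbf V(\phi\circ h)\le2t_{\rm rel}\,\mathcal E_1(\phi\circ h)\le2t_{\rm rel}\,\mathcal D(h).
$$

(3) Let $h$ be nonconstant with finitely many values, and let $\delta'>\delta(\mathcal Q)$. By the definition of $\delta(\mathcal Q)$, there is a $1$-Lipschitz map $\phi$ with
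$$
(1-\delta')\mathbf V(h)\le\mathbf V(\phi\circ h)\le t_{\rm rel}\,\mathcal E_1(h).
$$
Finitely valued maps are dense in $L^2$, and both $\mathbf V$ and $\mathcal E_1$ are continuous there. This gives the claim.

(4) Let $t:=t_{\rm mix}$ and $e(x):=\int d(h(x),h(y))^2P^t(x,\mathrm dy)$. For any $x,x'$, the measure $P^t(x,\cdot)\wedge P^t(x',\cdot)$ has mass at least $\frac12$. Integrating
$$
d(h(x),h(x'))^2\le2d(h(x),h(y))^2+2d(h(x'),h(y))^2
$$
against it gives $\frac12d(h(x),h(x'))^2\le2e(x)+2e(x')$. By (4), $\mathbf V(h)\le8\mathcal E_t(h)\le8t\,\mathcal D(h)$. ∎

*Proof of Theorem 5.2.* Clearly, 1 implies 2. Assume 2. The triangle inequality gives $\mathcal E_j\le j^2\mathcal E_1$. Hence (S3) yields $\frac14\mathbf V(f)\le k^2\mathcal E_1(f)$, which is 3.

Assume 3, and let $P$ be reversible with $t_{\rm rel}<\infty$. Set $b:=\lceil2t_{\rm rel}\rceil$ and $A:=\frac1b\sum_{j=1}^bP^j$. For $-1\le\lambda\le1-1/t_{\rm rel}$, we have $\frac1b\sum_{j=1}^b\lambda^j\le t_{\rm rel}/b\le\frac12$. So $A$ is a reversible kernel with relaxation time at most $2$. Applying 3 to $A$ gives
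$$
\mathbf V(f)\le\frac\Gamma b\sum_{j=1}^b\mathcal E_j(f)\le\Gamma\,\frac{b+1}2\,\mathcal D(f)\le3\Gamma\,t_{\rm rel}\,\mathcal D(f),
$$
where we used $t_{\rm rel}\ge\frac12$. Theorem 3.2 yields 1 with $C=24\Gamma$. ∎

*Proof of Theorem 5.3.* (1) By [LPS88], there are finite $18$-regular graphs of arbitrarily large girth $g$ whose simple random walk satisfies $\|P\|_0\le2\sqrt{17}/18<\frac12$. Give every edge the length $2\pi/g$. The resulting metric graph is $\mathsf{CAT}(1)$, so its Euclidean cone $\mathcal Q$ is a two-dimensional Hadamard space [BH99, II.3.14]. Let $f$ send each vertex to the corresponding point at distance $1$ from the apex.

Vertices at graph distance at least $g/4$ are mapped to points at distance at least $\sqrt2$. Balls in the graph grow as in the $18$-regular tree up to radius $g/2-1$, so the proportion of such pairs tends to $1$ as $g\to\infty$. With $Y'$ an independent copy of $Y$, every $q\in\mathcal Q$ therefore satisfies
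$$
\mathbf E[d(Y,q)^2]\ge\tfrac14\mathbf E[d(Y,Y')^2]\ge\tfrac12-o(1).
$$
On the other hand, the sample lies in the closed ball of radius $2\pi n/g$ around $Y_1$. This ball is convex, so it contains $m_n$. Thus
$$
\|d(m,m_n)\|_2\ge2^{-1/2}-o(1)-2\pi n/g.
$$
For large $g$, this is at least $\frac12$ for all $n\le n_0$.

(2) For each $k$, take the example from (1) with $n_0=k$, and scale its observable by $2\sqrt{\varepsilon_k-\varepsilon_{k+1}}$. Let $\mathcal Q$ be the $\ell^2$-product of the cones, based at their apexes. Run all chains simultaneously and independently. The product chain is reversible with $\|P\|_0\le\frac12$, and the observations lie within distance $2\sqrt{\varepsilon_1}$ of the base point. Barycenters are computed coordinatewise, so
$$
\mathbf E[d(m,m_n)^2]\ge\sum_{k\ge n}(\varepsilon_k-\varepsilon_{k+1})=\varepsilon_n.\qquad∎
$$

## S5 Proofs of Section: Beyond Markov Chains

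*Proof of Proposition 6.1.* Let $B$ be the closed ball of radius $r$ around $m$. On $B$, the function $\ell_k$ is Lipschitz with constant $L_k:=2(d(Y_k,m)+r)$. Let $Z_k$ minimize
$$
\Phi_k:=\sum_{i\le k}\ell_i+\frac1{2\eta}d(\cdot,m)^2
$$
over $B$, so that $Z_0=m$. Set $\delta_k:=d(Z_{k-1},Z_k)$. Adding (5) for $\Phi_{k-1}$ and $\Phi_k$ shows that $\delta_k\le\eta L_k$. Moreover, (5) for $\Phi_{k-1}$ gives
$$
\Phi_{k-1}(Z_{k-1})-\Phi_k(Z_k)\le-\ell_k(Z_k)-\frac{\delta_k^2}{2\eta}\le-\ell_k(Z_{k-1})+\frac\eta2L_k^2.\tag{S7}
$$

Let $F(q):=\mathbf E[\ell_k(q)]\ge0$. Since $F$ and $\ell_k$ vanish at $m$,
$$
-\ell_k(Z_{k-1})\le\sum_{j=1}^{k-1}\big((F-\ell_k)(Z_j)-(F-\ell_k)(Z_{j-1})\big).
$$
By (QI), the map $y\mapsto d(y,Z_j)^2-d(y,Z_{j-1})^2$ is $2\delta_j$-Lipschitz. Given $Y_1,\dots,Y_j$, the $j$-th summand therefore has conditional expectation at most $2\delta_jW_{jk}$. Summing (S7) over $k$ yields
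$$
\frac1\eta\mathbf E[-\Phi_n(Z_n)]\le\frac12\sum_{k=1}^n\mathbf E[L_k^2]+2\sum_{j<k}\mathbf E[L_jW_{jk}].
$$
Let $\eta\searrow0$, using Lemma S1.1 with $a=\frac12$ and Fatou's lemma. Then let $r\searrow0$. We obtain
$$
n^2\,\mathbf E[G_n^2]\le4n\sigma_2+8\sum_{j<k}\mathbf E[d(Y_j,m)W_{jk}],
$$
and Lemma 2.1(2) gives the claim. ∎
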